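\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem,name=Lemma]{lemma}
\declaretheorem[numberlike=theorem,name=Proposition]{proposition}
\declaretheorem[numberlike=theorem,name=Corollary]{corollary}
\declaretheorem[numberlike=theorem,name=Definition,style=definition]{definition}
\declaretheorem[numberlike=theorem,name=Example,style=remark]{example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nm}{Nm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
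\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\pr}{\mathrm{pr}}

\title{Mordell--Weil Groups of Linear Systems over Unramified Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study unramified multisections of the relative Picard scheme of a linear system. Suppose that a very ample linear system on a surface has only the expected singular curves in codimension at most two. We prove that over every finite \'etale cover of the locus of smooth curves, every section has a multiple which comes from line bundles on the surface. We prove analogous theorems for the Hitchin fibration and for intermediate Jacobians, including those of hypersurfaces of low degree. For sufficiently ample systems of curves, we deduce the first cohomology of every finite index subgroup of the fundamental group of the smooth locus, with coefficients in the vanishing cohomology.
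\end{abstract}

\maketitle

\section{Introduction}

Let $|D|$ be a linear system of curves on a smooth projective surface $X$, and let $U\subset |D|$ be the complement of the discriminant $\Delta$. The relative Picard scheme over $U$ has some obvious sections, obtained by restricting line bundles from $X$. Woolf \cite{woolf} proved that there are no others if $|D|$ is basepoint-free and its non-integral members have codimension at least two. His theorem is an analogue of the strong Franchetta theorem of Mestrano \cite{mestrano} and Kouvidakis \cite{kouvidakis}. Dividing the obvious sections by integers produces multisections which are unramified over $U$. In this paper, we ask whether there are any other unramified multisections. That is, we ask for the Mordell--Weil group over all finite \'etale covers of $U$ at once.

The model for such a result is Shioda's theorem \cite{shioda} that the elliptic modular surface attached to any torsion-free subgroup of finite index in $\mathrm{SL}_2(\Z)$ has only torsion sections. There are similar theorems of Silverberg \cite{silverberg} over certain Shimura varieties and of M\"oller \cite{moeller} over Teichm\"uller curves, and Hain \cite{hain} treated the level covers of the moduli space of curves. These results rely on a uniformization of the base or on a description of the covers in question. For a linear system we have neither. Already for plane curves, the kernel of the monodromy representation of $\pi_1(U)$ is large \cite{carlsontoledo}. Moreover, Woolf's proof uses the fact that the universal curve is a projective bundle over $X$, and this structure is lost on a cover.

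Our main theorem says that no new sections appear, provided we control the singular curves in one more codimension than Woolf does. The cover may even have some further branching. We say that a reduced hypersurface $B\subset|D|$, possibly empty, is \emph{transverse to $\Delta$} if $B$ and $\Delta$ are smooth and meet transversally at a general point of each component of $B\cap\Delta$.

\begin{restatable}{theorem}{thmone}\label{main}
Let $|D|$ be a very ample linear system on a smooth projective surface $X$. Suppose that the curves which are non-integral or have total Milnor number greater than two form a locus of codimension at least three. Let $U'$ be a connected finite \'etale cover of $U$, or more generally of $U\setminus B$ with $B$ transverse to $\Delta$. Then every section of the relative Picard scheme over $U'$ has a positive multiple which comes from a morphism $U'\to\Pic(X)$.
\end{restatable}

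If $H^1(X,\cO_X)=0$, such a morphism is just a line bundle on $X$. In this case, the unramified multisections are exactly the division points of the obvious sections. The hypothesis holds for $|kA|$ whenever $A$ is very ample and $k\geq 4$. In particular, every unramified multisection of the Jacobian of the universal smooth plane curve of degree at least four is torsion. Woolf's hypothesis is not enough for this conclusion, and the condition on $B$ cannot be dropped (see Section \ref{counterexamples}).

The proof also works for the intermediate Jacobians of a linear system on any variety of even dimension (Theorem \ref{hodgeclasses}). For projective space it gives the following.

\begin{restatable}{theorem}{thmtwo}\label{hypersurfaces}
Let $U$ be the space of smooth hypersurfaces of degree $d\geq 3$ and odd dimension $n\geq 3$ in $\bP^{n+1}$. Over any finite \'etale cover of $U$, every admissible normal function with values in the intermediate Jacobians is torsion.
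\end{restatable}

For large degree, this follows from the theorems of Green and Voisin \cite{green89} and of Nori \cite{nori}, which allow arbitrary covers. Their conclusion is false for curves, and for cubic, quartic and quintic threefolds. For example, Griffiths \cite{griffiths} found cycles with non-torsion Abel--Jacobi invariant on the very general quintic. Theorem \ref{hypersurfaces} says that the field of definition of any such cycle must ramify along a divisor of smooth hypersurfaces.

Our results have a purely topological consequence. Write $\bV$ for the local system on $U$ with fibers $H^1(C,\Q)/H^1(X,\Q)$.

\begin{restatable}{theorem}{thmthree}\label{groups}
Let $A$ be an ample divisor on a smooth projective surface $X$, and let $|D|=|kA|$ with $k$ sufficiently large. Then for every finite index subgroup $\Gamma\subset\pi_1(U)$, there is a natural isomorphism
\[H^2(X,\Q)_{\prim}\cong H^1(\Gamma,\bV).\]
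For plane curves of any degree $d\geq4$, we have $H^1(\Gamma,\bV)=0$.
\end{restatable}

The bound on $k$ does not depend on $\Gamma$. The map in question is dual to the tube mapping studied by Schnell \cite{schnell}, whose theorem gives its injectivity. Theorem \ref{groups} is a version, with twisted coefficients, of Ivanov's question about the first Betti numbers of finite index subgroups of mapping class groups (see \cite{putmanwieland}). We do not determine $H^1(\Gamma,\Q)$, and this is why Theorem \ref{main} allows non-constant morphisms to $\Pic(X)$.

Finally, we turn to the Hitchin fibration. Woolf \cite{woolf} found its sections in the range of ranks and genera below. We describe its unramified multisections in the same range.

\begin{restatable}{theorem}{thmfour}\label{hitchin}
Let $\Sigma$ be a smooth projective curve of genus $g\geq2$, and let $r\geq2$ with $(g,r)\neq(2,2)$. Let $U'$ be a connected finite \'etale cover of the locus of smooth spectral curves in the rank $r$ Hitchin base. Then every section of the Hitchin fibration over $U'$ has a positive multiple which is pulled back from a morphism $U'\to\Pic(\Sigma)$. Equivalently, every unramified multisection of the Prym fibration is torsion.
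\end{restatable}

To prove these theorems, we restrict to a general net. The Lefschetz hyperplane theorem then shows that a multisection is detected at the singular points of the discriminant curve. This principle is familiar from Libgober's work on Alexander polynomials \cite{libgober} and from the theory of singularities of normal functions \cite{greengriffiths,bfnp}. The difficulty lies at the cusps, over which an arbitrary cover can have very complicated singularities. Our main observation is that these singularities are cones over modular curves, possibly non-congruence ones, and that the obstruction there vanishes by Shioda's theorem.

We work over $\C$. Cohomology has rational coefficients unless stated otherwise.

\section{Normal Functions}

This section contains the Hodge theory that we need. Our references are \cite{zucker,saito90} for cohomology with coefficients in a variation of Hodge structure, and \cite{saito96,bfnp} for normal functions.

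Let $\bV$ be a polarizable variation of Hodge structure of odd weight $n$, with an integral structure, on a smooth connected quasi-projective variety $Z$. Then $H^1(Z,\bV)$ carries a functorial mixed Hodge structure with weights at least $n+1$. By a \emph{Hodge class} in this group we mean a rational class in $W_{n+1}\cap F^{(n+1)/2}$. An admissible normal function $\nu$ has a class $[\nu]\in H^1(Z,\bV)$. When $n=1$, every algebraic section of the corresponding abelian scheme is an admissible normal function.

\begin{proposition}[\cite{saito96,bfnp}]\label{class}
The class $[\nu]$ is a Hodge class. If $H^0(Z,\bV)=0$ and $[\nu]=0$, then $\nu$ is torsion.
\end{proposition}

By a \emph{meridian} of an irreducible divisor we mean a small loop around it at a general point.

\begin{lemma}\label{meridians}
Let $c\in H^1(Z,\bV)$ be a Hodge class, and let $\overline Z$ be a smooth quasi-projective variety containing $Z$ as a dense open subset. Then $c$ restricts to zero on the meridian of every divisor in $\overline Z\setminus Z$. If these meridians act trivially on $\bV$, then $\bV$ extends to $\overline Z$, and $c$ extends to a Hodge class on $\overline Z$.
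\end{lemma}
\begin{proof}
For the first claim, we may restrict to a curve transverse to the divisor. If $j:C\to\overline C$ is the smooth completion of a curve, then $W_{n+1}H^1(C,\bV)=H^1(\overline C,j_*\bV)$ by \cite{zucker}. This is the subspace of classes which vanish on the loops around the punctures.

If the meridians act trivially, the variation extends by Griffiths' removable singularity theorem. A cocycle for $c$ then vanishes on the normal subgroup generated by the meridians, which is the kernel of $\pi_1(Z)\to\pi_1(\overline Z)$. So $c$ lies in the image of the injection $H^1(\overline Z,\bV)\to H^1(Z,\bV)$. Its preimage is a Hodge class by strictness.
\end{proof}

The next proposition is the Hodge-theoretic form of Shioda's theorem. It is important that it holds for non-congruence subgroups.

\begin{proposition}\label{shioda}
Let $Y$ be the quotient of the upper half-plane by a finite index subgroup of $\Gamma(3)\subset\mathrm{SL}_2(\Z)$, and let $e:\mathcal E\to Y$ be the universal elliptic curve. Let $\bW$ be a polarizable variation of Hodge structure on $Y$ whose local system is isomorphic to $R^1e_*\Q$. Then $H^1(Y,\bW)$ contains no nonzero Hodge class.
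\end{proposition}
\begin{proof}
The local system is absolutely irreducible, so $\mathrm{Hom}(\bW,R^1e_*\Q)$ has dimension one. By the theorem of the fixed part it is a Hodge structure, so the two variations agree up to a Tate twist. By the Eichler--Shimura isomorphism, $W_2H^1(Y,R^1e_*\C)$ is spanned by the cusp forms of weight three and their conjugates. These have types $(2,0)$ and $(0,2)$; see \cite{shioda} and \cite[\S12]{zucker}.
\end{proof}

Now let $X$ be a smooth projective variety of even dimension $n+1$, and let $|D|$ be an ample basepoint-free linear system on $X$, not necessarily complete. Let $\pi:\cY\to|D|$ be the universal divisor. Over $U$, we put
\[\bH=R^n\pi_*\Q,\qquad \bV=\bH/H^n(X).\]
By the hard Lefschetz theorem, $\bV$ is a direct summand of $\bH$. A primitive class in $H^{n+1}(X)$ vanishes on each smooth divisor, so the Leray spectral sequence gives a morphism of mixed Hodge structures
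\[\partial:H^{n+1}(X)_{\prim}\to H^1(U,\bV).\]
Up to sign, this is the connecting homomorphism of the extension of local systems with fibers
\[0\to \bV_u\to H^{n+1}(X,\cY_u)\to H^{n+1}(X)_{\prim}\to0.\]
If $n=1$ and $L$ is a line bundle with $L\cdot D=0$, then $\partial c_1(L)$ is the class of the section defined by $L$. We keep the same notation after pulling back to a cover.

\section{Counterexamples}\label{counterexamples}

Here we explain why our theorems need their hypotheses. The first example shows that some condition on $B$ is required.

\begin{example}\label{conic}
Consider plane curves of degree $d\geq3$, and fix a smooth conic $R$. Let $B$ be the divisor of curves which are not transverse to $R$. The pairs $(C,x)$ with $x\in C\cap R$ form a connected finite \'etale cover of $U\setminus B$, over which we have the section $\cO_C(x)$.

If a multiple of this section came from $\bP^2$, then $x-x'$ would be torsion for all $x,x'\in C\cap R$. Two general points of a smooth curve $C$ lie on a smooth conic transverse to $C$, and all smooth conics are projectively equivalent. So the difference of two general points of $C$ would be torsion, which is absurd. Note that $B$ is tangent to $\Delta$ along the locus of curves with a node on $R$.
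\end{example}

We can absorb $B$ into the discriminant by changing the surface. This shows that the conclusion of Theorem \ref{main} does not follow from Woolf's hypothesis.

\begin{example}
Let $X\to\bP^2$ be the double cover branched along $R$, and let $|D|$ be the pullback of the system of plane curves of degree $d\geq 3$. This system is ample and basepoint-free. A non-integral member lies over a curve which is non-integral or meets $R$ with even multiplicities, so such members have codimension at least two.

The smooth members are the preimages of the smooth curves transverse to $R$. The ramification points therefore give an unramified multisection. No multiple of it comes from $X$, since by Example \ref{conic} the difference of two ramification points has non-torsion norm. In this system, there is a locus of codimension two consisting of curves with a tacnode.
\end{example}

Lastly, the bound $d\geq4$ in Theorem \ref{groups} is sharp.

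\begin{example}
For plane cubics, $\pi_1(U)$ surjects onto $\mathrm{SL}_2(\Z)$. Let $\Gamma$ be the preimage of $\Gamma(3)$, which is free of rank three. Then $H^1(\Gamma,\bV)$ contains $H^1(\Gamma(3),\Q^2)$, which has dimension four.
\end{example}

\section{Proof of the Franchetta Theorem for Unramified Covers}

We begin by isolating the condition on the singular fibers which the proof uses. A \emph{node} is a singularity of type $A_1$, and a \emph{cusp} is one of type $A_2$.

\begin{definition}
Let $\pi:\cY\to P$ be a flat projective family of odd relative dimension $n$ over a smooth variety. A singular fiber is \emph{ordinary} if the following conditions hold.
\begin{enumerate}
\item Its singularities consist of one node, two nodes, or one cusp.
\item The family is a versal deformation of these singularities simultaneously.
\item The vanishing cycles are linearly independent in the cohomology of a nearby smooth fiber.
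\end{enumerate}
The family is \emph{good} if every fiber outside a closed subset of codimension at least three is smooth or ordinary.
\end{definition}

Condition (1) says that the singular scheme of the fiber has length at most two, or equivalently that the total Milnor number is at most two. For a linear system, (2) holds if the sections surject onto the singular scheme. So (1) implies (2) when the system is very ample. For curves satisfying (1), condition (3) is equivalent to irreducibility. Thus the linear systems of Theorem \ref{main} are good. We use the following lemma to produce examples.

\begin{lemma}\label{codim}
Let $V$ be a finite-dimensional space of sections of a line bundle on a smooth variety. If $V$ surjects onto every subscheme of length three, then the sections whose singular scheme has length at least three, or is infinite, form a locus of codimension at least three.
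\end{lemma}
\begin{proof}
Let $f_t$ be an irreducible family of such sections, and let $\dot f$ be a tangent vector at a general point $f$. It suffices to find a subscheme of length three, depending only on $f$, on which $\dot f$ vanishes. If $x(t)$ is a singular point of $f_t=0$, then differentiating shows that $\dot f(x)=0$ and that $d\dot f(x)$ vanishes on the kernel of the Hessian. This is enough if there are at least three singular points, or if one of them has corank at least two. Otherwise all the singularities have type $A_k$, with types constant near $f$. By the splitting lemma with parameters, the family is then locally trivial at each of them, so $\dot f$ vanishes on the whole singular scheme.
\end{proof}

\begin{proposition}\label{examples}
The following linear systems are good.
\begin{enumerate}
\item The system $|kA|$ on a surface, where $A$ is very ample and $k\geq4$.
\item The system of hypersurfaces of degree $d\geq3$ in $\bP^{2m}$, where $m\geq2$.
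\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{codim} applies in both cases, so only the independence of the vanishing cycles needs to be checked. In the first case, suppose that $C_1+C_2\in|kA|$ with $0<a=A\cdot C_1\leq kA^2/2$. The Hodge index theorem gives
\[C_1\cdot C_2\geq a(k-a/A^2)\geq k-1\geq3,\]
so a member with at most two nodes or one cusp is irreducible.

In the second case, the vanishing cycles of a nodal hypersurface are independent if the nodes impose independent conditions on forms of degree $md-2m-1$ \cite{dimca}. This degree is positive, so the criterion holds for one or two nodes. The two vanishing cycles of a cusp are always independent, since their intersection number is $\pm1$.
\end{proof}

We now study a good family $\pi:\cY\to P$ over a smooth projective surface. All of its singular fibers are ordinary. The discriminant $\Delta$ is a curve which has a node where the fiber has two nodes, has a cusp where the fiber has a cusp, and is smooth elsewhere. The vanishing cycle sequence and condition (3) show that $R^q\pi_*\Q$ is locally constant for $q\neq n$. The stalk of $R^n\pi_*\Q$ at $p\in\Delta$ is the orthogonal complement of the vanishing cycles $\delta_i$ in a nearby fiber. The local monodromy is generated by the transvections
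\[T_i(v)=v\pm\langle v,\delta_i\rangle\delta_i.\]
As before, $\bH$ denotes the restriction of $R^n\pi_*\Q$ to $P\setminus\Delta$.

Let $B\subset P$ be a reduced curve which meets $\Delta$ transversally at smooth points of both. It may have any singularities away from $\Delta$. Let $U'$ be a connected finite \'etale cover of $P\setminus(\Delta\cup B)$.

We first analyze what happens over a cusp $p$ of $\Delta$. By versality, there are local coordinates $a,b$ at $p$ in which the singularity deforms as
\[y^2+z_1^2+\dots+z_{n-1}^2=x^3+ax+b.\]
Let $N=\{|a|^3+|b|^2<\epsilon\}$ for small $\epsilon$. On $N\setminus\Delta$ we have an orthogonal decomposition
\[\bH=\bH_0\oplus\bW,\]
where $\bW$ is spanned by the two vanishing cycles and $\bH_0$ is constant. Since $n-1$ is even, $\bW$ is isomorphic as a local system to the first cohomology of the elliptic curves $y^2=x^3+ax+b$.

\begin{lemma}\label{cusp}
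Let $c\in H^1(U',\bH)$ be a Hodge class, and let $M'$ be a component of the preimage of $N\setminus\Delta$ in $U'$. Then the component of $c$ in $H^1(M',\bW)$ is zero.
\end{lemma}
\begin{proof}
Pullback to a finite cover is injective on cohomology, so we may assume that the integral structure of $\bH$ is trivial modulo $3$ on $U'$. The lattice $\Z\delta_1+\Z\delta_2$ is unimodular, hence a direct summand. Therefore $\pi_1(M')$ acts on it through $\Gamma(3)$.

Let $Y(3)$ be the open modular curve of level three, and let $T\to Y(3)$ be the Lie algebra of its universal elliptic curve. A nonzero tangent vector to an elliptic curve determines a Weierstrass equation. Its coefficients $a$ and $b$ extend to functions on $T$ which are homogeneous of degrees four and six. They exhibit the complement of the zero section as the covering of $\{4a^3+27b^2\neq0\}$ corresponding to $\Gamma(3)$. Together with the $j$-invariant, they give a finite map from $T$ onto the open subset $\{j\neq\infty\}$ of the blowup of $\C^2$ along the ideal $(a^3,b^2)$.

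The preimage of $N$ in $T$ is a disc bundle over $Y(3)$, and $M'$ is a finite covering of the associated punctured disc bundle. Locally over $Y(3)$, such a covering is a disjoint union of coverings which extract a root of the fiber coordinate. Filling in the punctures, we obtain a disc bundle
\[\widetilde M=M'\cup Y\longrightarrow Y\]
whose base $Y$ is a finite \emph{unramified} cover of $Y(3)$.

This construction takes place inside an algebraic variety. Indeed, the ideal $(a^3,b^2)$ has finite colength, so it defines a subscheme of $P$. Blow up this subscheme and normalize in the function field of $U'$. Since $\widetilde M$ is normal and finite over an open subset of the blowup, it is an analytic open subset of the resulting projective surface. The curve $Y$ is a connected component of the preimage of the affine line $\{j\neq\infty\}$ in the exceptional divisor. Thus $U'\cup Y$ is a smooth Zariski open subset of this surface.

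The meridian of $Y$ acts trivially on $\bH_0$ and on $\bW$. By Lemma \ref{meridians}, the variation $\bH$ and the Hodge class $c$ extend to $U'\cup Y$, and we can restrict them to $Y$. There $\bH_0$ is the fixed part of $\bH$. So $\bH_0$ and its orthogonal complement $\bW$ are variations of Hodge structure, and the component of $c$ in $H^1(Y,\bW)$ is a Hodge class. It vanishes by Proposition \ref{shioda}. Since $\widetilde M$ retracts onto $Y$, the lemma follows.
\end{proof}

Let $\rho:S\to P$ be a resolution of the normalization of $P$ in the function field of $U'$, chosen to be finite away from the singular points of $\Delta\cup B$. Put $\cF=\rho^*R^n\pi_*\Q$. This is a constructible sheaf on $S$ which extends $\bH$.

\begin{proposition}\label{extend}
Every element of $H^0(U',\bH)$ extends to $H^0(S,\cF)$, and every Hodge class in $H^1(U',\bH)$ extends to $H^1(S,\cF)$.
\end{proposition}
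\begin{proof}
Near any point of $S$, a global section of $\bH$ is fixed by a power of each local transvection. It is therefore orthogonal to the vanishing cycles, which proves the first claim.

Let $c$ be a Hodge class. Let $S^\circ\subset S$ be the complement of the fibers over the singular points of $\Delta\cup B$, and let $j:U'\to S^\circ$ be the inclusion. The complement of $U'$ in $S^\circ$ is a smooth curve. A transvection has the same invariants as its positive powers, so $\cF|_{S^\circ}=j_*\bH$. It follows from Lemma \ref{meridians} that $c$ lies in the subspace $H^1(S^\circ,\cF)$ of $H^1(U',\bH)$.

Let $M$ be a component of the preimage of a small neighborhood of a singular point $p$ of $\Delta\cup B$, and put $M'=M\cap U'$. The group $H^1(M\cap S^\circ,\cF)$ injects into $H^1(M',\bH)$. By the Mayer--Vietoris sequence, it is therefore enough to show that $c|_{M'}$ comes from $H^1(M,\cF)$. There are three cases.

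Suppose first that $p\notin\Delta$. Then $\cF$ is constant on $M$. By Lemma \ref{meridians}, the class $c$ vanishes on the meridians of all the components of $M\setminus M'$, including the exceptional curves. So it extends to the manifold $M$.

Next, suppose that $p\in\Delta$ is a node of $\Delta\cup B$. Let $\gamma_1$ and $\gamma_2$ be the loops around the two branches. For a suitable $e>0$, the elements $\gamma_1^e$ and $\gamma_2^e$ generate a finite index subgroup of $\pi_1(M')$, and each is a power of a meridian. Represent $c$ by a cocycle. By Lemma \ref{meridians}, its value on $\gamma_i^e$ lies in the image of $\gamma_i^e-1$. This image is $\Q\delta_i$ for a branch of $\Delta$, and zero for a branch of $B$. Since the vanishing cycles are independent, there is a single vector $v$ with
\[c(\gamma_i^e)=(\gamma_i^e-1)v\qquad(i=1,2).\]
So $c$ vanishes on a finite index subgroup of $\pi_1(M')$, and hence $c|_{M'}=0$.

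Finally, suppose that $p$ is a cusp of $\Delta$. By Lemma \ref{cusp}, the class $c|_{M'}$ lies in $H^1(M',\bH_0)$. Since $\bH_0$ extends to a constant subsheaf of $\cF|_M$, we conclude as in the first case.
\end{proof}

We now combine this local analysis with the Lefschetz hyperplane theorem.

\begin{theorem}\label{hodgeclasses}
Let $|D|$ be a good, ample, basepoint-free linear system on a smooth projective variety $X$ of even dimension $n+1$. Let $B$ be transverse to $\Delta$, and let $U'$ be a connected finite \'etale cover of $U\setminus B$. Then $H^0(U',\bV)=0$, the map
\[\partial:H^{n+1}(X)_{\prim}\to H^1(U',\bV)\]
is injective, and every Hodge class in $H^1(U',\bV)$ is the image of a Hodge class on $X$.
\end{theorem}
\begin{proof}
Let $P\subset|D|$ be a general net. By Bertini's theorem, the family over $P$ is good, and $B\cap P$ is transverse to $\Delta\cap P$. By Zariski's theorem on fundamental groups, the preimage of $P$ in $U'$ is connected, and its fundamental group surjects onto that of $U'$. Restriction to this preimage is thus injective on $H^0$ and $H^1$. So we may assume that $|D|=P$. Let $\rho:S\to P$ and $\cF$ be as above.

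The universal divisor $\cY$ is ample in $X\times P$, so its complement $\Omega$ is affine, of dimension $n+3$. The proper map $\Omega_S=\Omega\times_PS\to\Omega$ is semismall, since $\rho$ is a generically finite map of surfaces. The direct image of $\Q[n+3]$ is therefore perverse, and Artin's vanishing theorem \cite[\S4.1]{bbd} gives
\[H^k_c(\Omega_S)=0\qquad\text{for }k\leq n+2.\]
The fibers of $\pr:\Omega_S\to S$ are smooth affine varieties of dimension $n+1$, so $R^q\pr_!\Q=0$ for $q\leq n$. Put $\cG=R^{n+1}\pr_!\Q$. The Leray spectral sequence shows that
\[H^0(S,\cG)=H^1(S,\cG)=0.\]

Since $R^{n+1}\pi_*\Q$ is locally constant, we have an exact sequence of sheaves on $S$,
\[0\to\overline\cF\to\cG\to H^{n+1}(X)_{\prim}\to0,\qquad \overline\cF=\cF/H^n(X).\]
It follows that $H^0(S,\overline\cF)=0$, and that the connecting map
\begin{equation}\label{connecting}
H^{n+1}(X)_{\prim}\to H^1(S,\overline\cF)
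\end{equation}
is an isomorphism. Recall that $\bV$ is a direct summand of $\bH$. Proposition \ref{extend} now shows that $H^0(U',\bV)=0$ and that every Hodge class in $H^1(U',\bV)$ is in the image of $\partial$. The preimage can be chosen to be a Hodge class, since polarizable Hodge structures are semisimple.

For injectivity, apply \eqref{connecting} with $S=P$. In this case $\overline\cF$ is the direct image of $\bV$ under $U\to P$, so $H^1(P,\overline\cF)$ injects into $H^1(U,\bV)$. The latter injects into $H^1(U',\bV)$, because the image of $\pi_1(U')$ has finite index in $\pi_1(U)$.
\end{proof}

Our first two theorems now follow quickly.

\thmone*

\begin{proof}
Let $\sigma$ be a section. After multiplying $\sigma$ by $D^2$ and subtracting a multiple of the section defined by $\cO_X(D)$, we may assume that it has degree zero. Let $J$ be the relative Jacobian over $U'$, and let $J_0\subset J$ be the image of $\Pic^0(X)\times U'$. The image of $\sigma$ in $J/J_0$ is a normal function for $\bV$.

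By Theorem \ref{hodgeclasses} and the Lefschetz theorem on $(1,1)$ classes, there are an integer $m>0$ and a line bundle $L$ on $X$ such that the image of $m\sigma-L$ in $J/J_0$ has class zero. This image is torsion by Proposition \ref{class}, so a multiple of $m\sigma-L$ is a section of $J_0$. Since $\Pic^0(X)\times U'\to J_0$ is an isogeny, a further multiple lifts to a morphism $U'\to\Pic^0(X)$.
\end{proof}

\thmtwo*

\begin{proof}
The linear system is good by Proposition \ref{examples}, and $H^{n+1}(\bP^{n+1})_{\prim}=0$. Now apply Theorem \ref{hodgeclasses} and Proposition \ref{class}.
\end{proof}

\section{Finite Index Subgroups}

In this section, we prove Theorem \ref{groups}. We have already found the Hodge classes in $H^1(U',\bV)$, so the remaining task is to control the other Hodge types. This is an infinitesimal calculation of the kind introduced by Green \cite{green89} and Nori \cite{nori}, and it is insensitive to the cover.

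Let $X$ be a surface and $L=\cO_X(D)$, where either $D=kA$ with $k\gg0$, or $X=\bP^2$ and $D$ has degree $d\geq4$. Put $V=H^0(X,L)$, and let $M_L$ be the kernel of $V\otimes\cO_X\to L$. Let $\cD$ be the bundle of differential operators of order at most one on $L$.

\begin{lemma}\label{koszul}
If $(p,i)$ is $(2,1)$, $(2,2)$ or $(3,2)$, then for $0\leq a\leq p$ we have
\[H^i\bigl(X,\textstyle\bigwedge^aM_L\otimes\bigwedge^{p-a}\cD\otimes K_X\otimes L\bigr)=0.\]
\end{lemma}
\begin{proof}
On $\bP^2$, we have $\cD\cong\cO(1)^{3}$, and $M_L$ is $1$-regular. Hence $\bigwedge^aM_L$ is $a$-regular, and its twist by $\cO(t)$ has no $H^i$ for $t\geq a-i$. The twist which occurs is $t=d-3+p-a\geq1$, while $a-i\leq1$.

In general, the isomorphism class of $\cD$ does not depend on $k>0$. So it suffices to show that $M_L^{\otimes a}\otimes E\otimes L$ has no higher cohomology when $E$ is a fixed vector bundle and $k\gg0$. Number the factors of $X^{a+1}$ from $0$ to $a$, and let $I_j$ be the ideal sheaf of $\{x_0=x_j\}$. For large $k$, we have $H^{>0}(X,I_x\otimes L)=0$ for every $x\in X$. By the K\"unneth formula, our bundle is then the total direct image under $\pr_0$ of
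\[\pr_0^*E\otimes I_1\otimes\dots\otimes I_a\otimes L^{\boxtimes(a+1)}.\]
The claim follows from Serre vanishing on $X^{a+1}$.
\end{proof}

Let $U'\to U$ be a connected finite \'etale cover, and let $\cC\subset X\times U'$ be the universal curve.

\begin{lemma}\label{forms}
Every closed holomorphic two-form on $\cC$ is the restriction of a closed holomorphic two-form on $X\times U'$.
\end{lemma}
\begin{proof}
The kernel of $\Omega^p_{X\times U'}\to\Omega^p_\cC$ is the vector bundle $\cK^p=\Omega^p_{X\times U'}(\log\cC)(-\cC)$. Let $\pr$ be the projection to $U'$. We will show that
\[\pr_*\cK^2=R^1\pr_*\cK^2=\pr_*\cK^3=0.\]
The first two equalities say that two-forms extend uniquely. The third says that the extension of a closed form is closed.

Fix a point of $U'$, corresponding to $f\in V$. Let $\cT$ be the kernel of
\[\cD\oplus(V\otimes\cO_X)\to L,\qquad(\theta,h)\mapsto\theta f+h.\]
It is an extension of $\cD$ by $M_L$. If we replace $V$ by a complement to $f$, the same construction gives the restriction of $T_{X\times U'}(-\log\cC)$ to our fiber of $\pr$. This restriction is a direct summand of $\cT$, with complement spanned by $(1,-f)$. So on this fiber, $\cK^p$ is a direct summand of $\bigwedge^p\cT^\vee\otimes L^{-1}$. The required fiberwise vanishing now follows from Serre duality and Lemma \ref{koszul}.
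\end{proof}

\thmthree*

\begin{proof}
Let $U'$ be the cover corresponding to $\Gamma$, so that $H^1(\Gamma,\bV)=H^1(U',\bV)$. By Proposition \ref{examples} and Theorem \ref{hodgeclasses}, the map $\partial$ is injective. Let $Q$ be its cokernel, a mixed Hodge structure with weights at least two.

The Leray spectral sequence of $\cC\to U'$ degenerates. It exhibits $H^1(U',\bV)$ as a quotient of the mixed Hodge structure of classes in $H^2(\cC)$ which vanish on the fibers. Each element of $F^2H^1(U',\bV_\C)$ thus comes from $F^2H^2(\cC,\C)$, and is represented by a closed holomorphic two-form. By Lemma \ref{forms}, it comes from $H^2(X\times U',\C)$. The K\"unneth components $H^1(X)\otimes H^1(U')$ and $H^2(U')$ map to zero in $H^1(U',\bV)$, so our element is in the image of $\partial$.

We have shown that $F^2Q=0$. By Hodge symmetry and the bound on the weights, $Q$ is pure of type $(1,1)$. It is then a quotient of the polarizable Hodge structure $W_2H^1(U',\bV)$, so it is spanned by the images of Hodge classes. These images vanish by Theorem \ref{hodgeclasses}.
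\end{proof}

\begin{corollary}
Over any finite covering of the space of smooth plane curves of degree $d\geq4$, every continuous section of the relative Jacobian is homotopic, through sections, to a torsion section.
\end{corollary}
\begin{proof}
Homotopy classes of sections are classified by $H^1(U',\bH_\Z)$. Since $H^1(U',\bH)=0$, this group is a quotient of $H^0(U',\bH/\bH_\Z)$, which is the group of torsion sections.
\end{proof}

\section{Higgs Bundles}

We now apply Proposition \ref{extend} to spectral curves. For background we refer to \cite{hitchin,bnr}. Let $\Sigma$ be a smooth projective curve of genus $g\geq2$ with canonical bundle $K$. Assume that $r\geq2$ and $(g,r)\neq(2,2)$. The Hitchin base is
\[\cB=\bigoplus_{i=1}^rH^0(\Sigma,K^i).\]
A point $(a_1,\dots,a_r)$ of $\cB$ defines a spectral curve
\[y^r+a_1y^{r-1}+\dots+a_r=0\]
in $T^*\Sigma$, where $y$ is the tautological section of the pullback of $K$. Over the locus $U\subset\cB$ of smooth spectral curves, the Hitchin fibration in any degree is a component of the relative Picard scheme. We write $\bV$ for the local system with fibers $H^1(C)/H^1(\Sigma)$, which corresponds to the family of Prym varieties.

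\begin{proposition}\label{spectralgood}
The family of spectral curves over $\cB$ is good.
\end{proposition}
\begin{proof}
The Hitchin base is an open subset of the linear system defined by
\[V=\bigoplus_{i=0}^rH^0(K^{r-i})\,y^i.\]
We claim that $V$ surjects onto every subscheme $Z\subset T^*\Sigma$ of length three. Filter the $\cO_\Sigma$-module $\cO_Z$ by the degree in $y$. The graded pieces are locally cyclic, and multiplication by $y$ maps each onto the next. They are therefore the structure sheaves of effective divisors $Z_0\geq Z_1\geq Z_2$ on $\Sigma$, of total degree three. In particular, $Z_1$ and $Z_2$ have degree at most one. The sections of $K^r$ surject onto $Z_0$, since $r(2g-2)\geq2g+2$. The bundles $K^{r-1}$ and $K^{r-2}$ are globally generated, so the claim follows.

By Lemma \ref{codim}, outside codimension three every singular spectral curve has at most two nodes or one cusp, and the family is versal there. A reducible spectral curve with isolated singularities is a union of spectral curves of degrees $r_1$ and $r_2$ over $\Sigma$. They meet with total multiplicity $r_1r_2(2g-2)\geq4$. So the curves with at most two nodes or one cusp are irreducible.
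\end{proof}

We cannot use a general net in $\bP(V)$, since it contains non-integral curves at infinity. Instead, we use a weighted net. Let $P=\bP^2$, and choose
\[q=(a_1,\dots,a_r)\in\bigoplus_{i=1}^rH^0(\Sigma,K^i)\otimes H^0(P,\cO(i)).\]
This defines a $\C^*$-equivariant map $\phi_q:\C^3\setminus0\to\cB$, where $\C^*$ acts on $H^0(K^i)$ with weight $i$. The pullback of the family of spectral curves descends to a family $\pi:\cC\to P$. Here $\cC$ is the divisor $y^r+a_1y^{r-1}+\dots+a_r=0$ in the total space $T$ of the ample line bundle $\cL=K\boxtimes\cO(1)$ on $\Sigma\times P$.

The evaluation map $(q,x)\mapsto\phi_q(x)$ is smooth and surjective. Hence for general $q$, the map $\phi_q$ is transverse to the loci of curves with one node, two nodes and one cusp. The preimage of the remaining singular curves is $\C^*$-invariant and has codimension at least three, so it is empty. Thus $\pi$ is good for general $q$.

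The next proposition replaces Theorem \ref{hodgeclasses}. The global input is a theorem of Barth--Lefschetz type for the branched cover $\cC\to\Sigma\times P$, in the spirit of \cite{lazarsfeld}.

\begin{proposition}\label{weightednet}
Suppose that $\pi:\cC\to P$ is good. Then over any connected finite \'etale cover $U'$ of $P\setminus\Delta$, every section of the family of Prym varieties is torsion.
\end{proposition}
\begin{proof}
Let $\rho:S\to P$ and $\cF$ be as in Proposition \ref{extend}, and put $\overline\cF=\cF/H^1(\Sigma)$. By Propositions \ref{extend} and \ref{class}, it suffices to show that $H^0(S,\overline\cF)=H^1(S,\overline\cF)=0$.

All the fibers $C$ of $\pi$ are integral. So the map $H^k(\Sigma)\to H^k(C)$ is bijective for $k=0,2$ and injective for $k=1$. The Leray spectral sequence of the pair $(T_S,\cC_S)$ over $S$ therefore gives
\[H^k(S,\overline\cF)=H^{k+2}(T_S,\cC_S).\]

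Let $R=\bigoplus_kH^0(\Sigma\times P,\cL^k)$, and let $\overline T=\Proj R[y]$ be the projective cone. It is the union of $T$ and a vertex. The equation of $\cC$ is a homogeneous element of $R[y]$ which is monic in $y$. So $\cC$ misses the vertex, and $\Omega=\overline T\setminus\cC$ is affine. Let $v:T\setminus\cC\to\Omega$ be the inclusion, and let $G$ be the total direct image of $\Q$ under $T_S\setminus\cC_S\to T\setminus\cC$. Then
\[H^k(T_S,\cC_S)=H^k_c(\Omega,Rv_*G).\]
The complex $G[4]$ is perverse, since $T_S\to T$ is semismall, and $Rv_*$ is left exact for the perverse $t$-structure. By Artin's vanishing theorem, the right-hand side is zero for $k\leq3$.
\end{proof}

\thmfour*

\begin{proof}
Let $\sigma$ be a section over $U'$. Subtracting the pullback of $\Nm(\sigma)$ from $r\sigma$ gives a section of the kernel of the norm map. A multiple of it is a section $\nu$ of the family of Prym varieties, and we must show that $\nu$ is torsion.

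Suppose that it is not. Then $\nu$ is non-torsion at every point of $U'$ lying over a very general point of $U$. Since evaluation is dominant, we can choose $q$ such that $\pi$ is good and the image of $\phi_q$ contains such a point. Let $U_1$ be a connected component of the pullback of $U'$ to $\phi_q^{-1}(U)$. Then $\nu$ is non-torsion on $U_1$.

Now $\phi_q^{-1}(U)$ is a $\C^*$-bundle over $P\setminus\Delta$. Let $U_2$ be the finite \'etale cover of $P\setminus\Delta$ corresponding to the image of $\pi_1(U_1)$. The fibers of the smooth surjection $U_1\to U_2$ are connected covers of $\C^*$, so they are rational curves. The family of Prym varieties on $U_1$ is pulled back from $U_2$. Since every map from a rational curve to an abelian variety is constant, $\nu$ descends to a non-torsion section over $U_2$. This contradicts Proposition \ref{weightednet}.
\end{proof}

\subsection{Twisted Higgs Bundles}

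The argument used very little about the canonical bundle. It applies equally to Higgs fields with values in another line bundle $L$, on a curve $\Sigma$ of any genus.

\begin{theorem}
Let $L$ be a globally generated line bundle on $\Sigma$, and let $r\geq2$. Suppose that $(r-1)\deg L\geq3$ and that $H^0(L^r)$ surjects onto every effective divisor of degree three. Then the conclusion of Theorem \ref{hitchin} holds for $L$-twisted Higgs bundles of rank $r$.
\end{theorem}
\begin{proof}
The hypotheses are exactly the properties of $K$ used in Proposition \ref{spectralgood}. The rest of the proof only needs $L\boxtimes\cO(1)$ to be ample, which holds since $\deg L>0$.
\end{proof}

\end{document}
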